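# The homotopy type and leafwise cohomology of Deninger's dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deninger attaches a foliated dynamical system $X_0$ to an integral normal scheme $S$, flat and of finite type over $\mathbb Z$. He proves that $X_0$ is connected and that its zeroth leafwise cohomology is $\mathbb R$. We prove that $X_0$ is path connected and locally contractible, that all its homotopy groups vanish, and that its leafwise cohomology vanishes in every positive degree. If $S$ is quasi-projective, then $X_0$ is contractible, and we identify its maximal Hausdorff quotient. We also prove unconditionally Deninger's description of the closure of the periodic orbits, which was conditional in dimension at least two.

## 1. Introduction

### 1.1 The spaces

We recall the construction of [D, §§3–7], writing $S$ for the scheme called $\mathfrak X_0$ there.

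Let $S$ be an integral normal scheme with countable function field $K_0$. Let $K$ be an algebraic closure of $K_0$, let $G=\operatorname{Aut}(K/K_0)$, and let $\bar S$ be the normalization of $S$ in $K$, with generic point $\eta$. The residue fields of $\bar S$ are countable and algebraically closed. A *chart* is the preimage $\operatorname{Spec}R\subset\bar S$ of a nonempty affine open subset of $S$. The ring $R$ is $G$-stable, and all $G$-orbits in $K$ are finite.

Let $M$ be the set of pairs $P=(x,\chi)$, where $x\in\bar S$ and $\chi:\kappa(x)^\times\to\mathbb C^\times$ is a homomorphism. For $r\in\mathcal O_{\bar S,x}$ put $P(r)=\chi(r(x))$, with $\chi(0)=0$. The points over a chart $\operatorname{Spec}R$ form an open subspace of $M$, with the topology of pointwise convergence on $R$. The group $G$ acts continuously by $P^\sigma(r)=P(\sigma r)$ [D, Prop. 7.5]. The Frobenius maps are $P\mapsto P^\nu=(x,\chi^\nu)$.

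Throughout, we fix the following data.

* **(H1)** An integer $d\ge1$ invertible on $S$. We write $\mathcal N$ for the monoid of positive integers prime to $d$, and $Q$ for the group it generates.
* **(H2)** A $G$-stable subspace $M_{\mathcal E}\subset M$ such that $P\in M_{\mathcal E}\iff P^\nu\in M_{\mathcal E}$ for $\nu\in\mathcal N$. It contains every $(x,\chi)$ with $\chi$ injective, and every character occurring in it is injective on the $d$-th roots of unity.

Put $\check M_{\mathcal E}=\operatorname{colim}_{\mathcal N}M_{\mathcal E}$. Deninger's space is
$$X_0=(\check M_{\mathcal E}/G)\times_Q\mathbb R_{>0},$$
with the quotient topology and the flow $\phi^t[P,u]=[P,e^tu]$. The subspace $M_{\mathcal E}$ is open in $\check M_{\mathcal E}$ [D, Prop. 7.4]. Hence
$$M_{\mathcal E}\times\mathbb R_{>0}\to X_0,\qquad (P,u)\mapsto[P,u],$$
is a continuous open surjection. Its identifications are generated by
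$$[P^\sigma,u]=[P,u]=[P^\nu,u/\nu]\qquad(\sigma\in G,\ \nu\in\mathcal N).\tag{1}$$

Let $\mathcal R$ be the sheaf of continuous real functions on $X_0$ whose pullback to $(\check M_{\mathcal E}/G)\times\mathbb R_{>0}$ is locally constant in the first variable. The *leafwise cohomology* is $H^i_{\mathcal F}(X_0)=H^i(X_0,\mathcal R)$ [D, Def. 10.1].

In Deninger's main theorem, $S$ is flat and of finite type over $\mathbb Z$, the monoid $\mathcal N$ is generated by a set of primes containing all residue characteristics, and $\mathcal E\supset\mathcal E_f$ is an admissible class of characters. Then (H1) and (H2) hold, with $d$ the product of the finitely many primes outside $\mathcal N$. His other three spaces $X$, $X_{0\eta_0}$ and $X_\eta$ are the spaces $X_0$ attached to $\bar S$, $\operatorname{Spec}K_0$ and $\operatorname{Spec}K$, so they are covered too. For $d=1$ we may also take $M_{\mathcal E}=M$, as in [Mo].

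### 1.2 Previous results

In the situation just described, Deninger proves the following.

* The spaces $X_0$ and $X$ are connected [D, Cor. 9.7]. For $\dim S\ge2$ the proof uses de Jong's alterations.
* The generic fibre $X_{0\eta_0}$ is connected and is a finite union of "almost path connected" subspaces [D, Thm. 9.6].
* One has $H^0_{\mathcal F}=\mathbb R$ for all four spaces [D, Thm. 10.2].

He also identifies the closure of the periodic orbits with the locus of unitary characters [D, Thm. 8.2]. For number rings this uses a theorem of Perucca. In dimension at least two, and for curves over finite fields, it is conditional on [D, Claim 8.1].

The construction builds on work of Kucharczyk and Scholze [KS]. Later work includes the survey [D2], the study of rational Witt sheaves in [D3], and Morishita's comparison with the spaces of Connes and Consani [Mo]. I know of no earlier result on the path connectedness, the homotopy groups or the higher leafwise cohomology of $X_0$.

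### 1.3 New results

**Theorem A.** *Assume (H1) and (H2).*

1. *The space $X_0$ is path connected, all its homotopy groups vanish, and it has a basis of contractible open sets.*
2. *If $S$ has an ample invertible sheaf, for example if $S$ is affine or quasi-projective over $\mathbb Z$, then $X_0$ is contractible.*
3. *For every abelian group $\Lambda$, one has $H^0(X_0,\underline\Lambda)=\Lambda$ and $H^i(X_0,\underline\Lambda)=0$ for $i\ge1$. Moreover*
$$H^0_{\mathcal F}(X_0)=\mathbb R,\qquad H^i_{\mathcal F}(X_0)=0\quad\text{for all }i\ge1.$$

The introduction of [D] suggests that the first foliation cohomology of $X_0$ "could be more or less the right one". With the definition given there, this group is zero. In particular it cannot carry the zeros of the zeta function.

Theorem A rests on a description of all open subsets of $X_0$. Let $A\subset M$ be the subspace of pairs $(x,\lambda)$ with $\lambda$ taking values in $\mathbb R_{>0}$, and put $B=A/G$. By (1) there is a continuous *modulus map*
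$$m:X_0\to B,\qquad [P,u]\mapsto|P|^u\,G .$$

**Theorem B.** *Assume (H1) and (H2), and let $U,U'\subset X_0$ be open.*

1. *The map $m$ is open and surjective, and $m(U\cap U')=m(U)\cap m(U')$. Every continuous map from $U$ to a Hausdorff space factors continuously through $m(U)$.*
2. *For every abelian sheaf $F$ on $B$ and every $i$, one has $H^i(U,m^{-1}F)=H^i(m(U),F)$.*
3. *The sheaf $\mathcal R$ is the constant sheaf $\underline{\mathbb R}$.*
4. *If $S$ has an ample invertible sheaf, then $B$ is metrizable, so it is the maximal Hausdorff quotient of $X_0$. In this case $m:U\to m(U)$ is a homotopy equivalence.*

For the last result, let $M_{\rm un}\subset M$ be the set of points with unitary character. Let $M_{\rm per}$ be the set of $(x,\chi)$ with $\kappa(x)\cong\overline{\mathbb F}_p$ for some $p$ and $\ker\chi$ finite. When $\mathcal E$ is admissible, the fibre $\Gamma_z$ of $X_0$ over a point $z\in S$ with finite residue field is a "packet" of periodic orbits of length $\log|\kappa(z)|$ [D, §6].

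**Theorem C.** *Let $S$ be integral, normal and of finite type over $\mathbb Z$, of any dimension and characteristic, and let $d=1$.*

1. *The closure of $M_{\rm per}$ in $M$ is $M_{\rm un}$. The same holds after passing to the Frobenius colimit and to its quotient by $G$. Thus [D, Thm. 8.2] holds unconditionally.*
2. *If $\mathcal E\supset\mathcal E_f$ is admissible, every packet $\Gamma_z$ is an indiscrete subspace of $X_0$.*

At the end of [D, §6] Deninger asks, for $\dim S=1$, for a Riemann surface lamination in $X_0$ containing an orbit from every packet. By part 2, no subspace of $X_0$ has this property. His variant for systems that merely map to $X_0$ is not affected.

**Scope.** These theorems concern the space $X_0$ and its cohomology as defined in [D]. They make no claim about the cohomology, equivariant or not, of $\check M_{\mathcal E}\times\mathbb R_{>0}$. Some hypothesis like (H1) is needed. If $S$ is a variety over $\mathbb F_p$ and one uses only the powers of $p$, then a periodic orbit maps with nonzero degree to the circle $\mathbb R_{>0}/p^{\mathbb Z}$.

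**Method.** A space with a generic point $\xi_0$ is contractible, by the homotopy that is the identity at time $0$ and equals $\xi_0$ at all positive times. We show that each fibre of $m$ contains a curve converging to every point of that fibre. These curves take the place of generic points. The model for this phenomenon is the irreducible adelic quotient in [D, Prop. 10.3]; see also [LR].

## 2. An approximation theorem

Write $\mathbb T$ for the unit circle. For $z\in\mathbb T^k$ and $j\in\mathbb Z^k$ put $z^j=\prod_i z_i^{j_i}$. We need a uniform version of Kronecker's theorem. The proof is the classical positive-kernel argument, in the style of Bohr and Jessen.

**Lemma 2.1.** *Given $k\ge1$ and $0<\delta<1$, there is a finite set $J\subset\mathbb Z^k$ with the following property. Suppose that $\alpha,\beta\in\mathbb T^k$ satisfy*
$$\beta^j=1\ \Longrightarrow\ \alpha^j=1\qquad(j\in J).$$
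*Then there is an $L$ such that any $L$ consecutive integers include a $\nu$ with $|\beta_i^\nu-\alpha_i|<\delta$ for all $i$.*

*Proof.* Choose $n$ with $(1-\delta^2/4)^n<(2n+1)^{-k}$, and let $J=\{-n,\dots,n\}^k$. Write
$$g(z)=\prod_{i=1}^k\Big|\frac{1+z_i}{2}\Big|^{2n}=\sum_{j\in J}c_jz^j .$$
All $c_j$ are nonnegative, and $c_0=\big(4^{-n}\binom{2n}{n}\big)^k\ge(2n+1)^{-k}$. If $|z_i-1|\ge\delta$ for some $i$, then $g(z)\le(1-\delta^2/4)^n$.

Consider the mean of $g(\beta^\nu\alpha^{-1})$ over $L$ consecutive integers $\nu$. Summing geometric series shows that, as $L\to\infty$, it tends uniformly in the starting point to
$$\sum_{j\in J,\ \beta^j=1}c_j\alpha^{-j}=\sum_{j\in J,\ \beta^j=1}c_j\ \ge\ c_0 .$$
For large $L$ the mean therefore exceeds $(1-\delta^2/4)^n$, and so does one of its terms. ∎

Every $y\in\bar S$ admits an injective character $\vartheta:\kappa(y)^\times\to\mathbb T$. Indeed, $\kappa(y)^\times$ is the product of a subgroup of $\mathbb Q/\mathbb Z$ and a countable $\mathbb Q$-vector space, while $\mathbb T$ is the product of $\mathbb Q/\mathbb Z$ and an uncountable one.

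For such a $\vartheta$, any $\lambda:\kappa(y)^\times\to\mathbb R_{>0}$ and any $\nu\in\mathcal N$, the character $\vartheta^\nu\lambda$ is the $\nu$-th power of the injective character $\vartheta\lambda^{1/\nu}$. Hence $(y,\vartheta^\nu\lambda)\in M_{\mathcal E}$.

**Proposition 2.2.** *Let $P\in M_{\mathcal E}$, let $\Omega$ be a neighbourhood of $P$ in $M_{\mathcal E}$, and let $w>0$. There are $\delta\in(0,w)$ and an open neighbourhood $C$ of $|P|^w$ in $A$ with the following property.*

*For each $y\in\bar S$ and each injective $\vartheta:\kappa(y)^\times\to\mathbb T$ there is an $L$ such that, whenever $\sigma\in G$ and $(y,\lambda)^\sigma\in C$, any $L$ consecutive positive integers include a $\nu\in\mathcal N$ with*
$$(y,\vartheta^\nu\lambda^{1/w'})^\sigma\in\Omega\qquad\text{for all }w'\text{ with }|w'-w|<\delta .$$

*Proof.* Write $P=(x,\chi)$ and $a=|P|^w$. We may assume that $\Omega$ consists of the points $P'\in M_{\mathcal E}$ over a chart $\operatorname{Spec}R$ with $|P'(r)-P(r)|<\varepsilon$ for all $r$ in a finite set $T\subset R$.

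Let $r_1,\dots,r_k$ be the elements of $T$ with $P(r)\ne0$, and put $\alpha_i=P(r_i)/|P(r_i)|$. Enlarging $T$, we may assume that $r_1$ is a primitive $d$-th root of unity. By (H1) and (H2), $\alpha_1$ has exact order $d$.

By continuity, there is a $\delta$ with $0<\delta<\min(1,w)$ such that, for $r\in T$, $z\in\mathbb T$ and $t\ge0$,
$$|z\,t^{1/w'}-P(r)|<\varepsilon\tag{2}$$
whenever $|w'-w|<\delta$, $|t-a(r)|<\delta$ and, if $r=r_i$, also $|z-\alpha_i|<\delta$. No condition on $z$ is needed when $P(r)=0$. We also take $\delta$ smaller than every $a(r_i)$, and smaller than the distance between any two distinct $d$-th roots of unity.

Let $J$ be given by Lemma 2.1. For $j\in J$ put
$$f_j=\prod_{j_i>0}r_i^{\,j_i}-\prod_{j_i<0}r_i^{-j_i}\in R .$$
If $\alpha^j\ne1$, then $f_j(x)\ne0$, so $a(f_j)>0$. Let $C$ be the set of $b\in A$ over $\operatorname{Spec}R$ such that
$$|b(r)-a(r)|<\delta\quad(r\in T),\qquad b(f_j)>0\quad(j\in J,\ \alpha^j\ne1).$$
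This is an open neighbourhood of $a$.

Fix $y$ and $\vartheta$, and suppose that $b=(y,\lambda)^\sigma\in C$. Since $b(r_i)>0$, the element $\sigma r_i$ does not vanish at $y$. Put $\beta_i=\vartheta\big((\sigma r_i)(y)\big)$. If $j\in J$ and $\beta^j=1$, the injectivity of $\vartheta$ shows that $\sigma f_j$ vanishes at $y$. Then $b(f_j)=0$, and hence $\alpha^j=1$.

So Lemma 2.1 applies to $(\alpha,\beta)$. The tuple $\beta$ does not depend on $\lambda$, and it takes only finitely many values as $\sigma$ varies. One $L$ therefore works for all $\lambda$ and $\sigma$.

Let $\nu>0$ satisfy $|\beta_i^\nu-\alpha_i|<\delta$ for all $i$. Since $\beta_1$ is a $d$-th root of unity, we get $\beta_1^\nu=\alpha_1$. This has order $d$, so $\nu\in\mathcal N$. Finally, (2) shows that $(y,\vartheta^\nu\lambda^{1/w'})^\sigma\in\Omega$. ∎

**Proposition 2.3.** *Let $U\subset X_0$ be open and let $\xi\in U$. There is an open neighbourhood $W$ of $m(\xi)$ in $B$ with the following property. For each $y\in\bar S$ and each injective $\vartheta:\kappa(y)^\times\to\mathbb T$ there is a $u_0$ such that*
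$$[(y,\vartheta\lambda^{1/u}),u]\in U\qquad\text{whenever }u\ge u_0\text{ and }(y,\lambda)G\in W .$$

*Proof.* Write $\xi=[P,w]$. Choose a neighbourhood $\Omega\times I$ of $(P,w)$ that maps into $U$. Take $C$ and $\delta$ from Proposition 2.2, and shrink $\delta$ so that $(w-\delta,w+\delta)\subset I$. Let $W$ be the image of $C$ in $B$; it is open. Given $y$ and $\vartheta$, let $L$ be as in that proposition, and take $u_0>w^2L/\delta$.

Suppose that $(y,\lambda)^\sigma\in C$ and $u\ge u_0$. Choose $\nu$ as in Proposition 2.2 with $u/w\le\nu\le u/w+L$. Then $w'=u/\nu$ satisfies $0\le w-w'\le w^2L/u<\delta$. By (1),
$$[(y,\vartheta\lambda^{1/u}),u]=[(y,\vartheta^\nu\lambda^{1/w'})^\sigma,w']\in U.\qquad∎$$

## 3. Proof of Theorem B, parts 1–3

**Part 1.** For $b=(y,\lambda)G\in B$, choose an injective $\vartheta:\kappa(y)^\times\to\mathbb T$ and put
$$\gamma_b(u)=[(y,\vartheta\lambda^{1/u}),u].$$
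Then $m(\gamma_b(u))=b$ for all $u$, so $m$ is surjective. The same identity shows that $W\subset m(U)$ in Proposition 2.3. Hence $m$ is open.

If $b\in m(U)\cap m(U')$, Proposition 2.3 gives $\gamma_b(u)\in U\cap U'$ for large $u$. Thus
$$m(U\cap U')=m(U)\cap m(U').\tag{3}$$

By (3), disjoint open sets have disjoint images under $m$. A continuous map from $U$ to a Hausdorff space is therefore constant on the fibres of $m|_U$. The induced map on $m(U)$ is continuous because $m$ is open.

**Part 2.** Since $m$ is open, the presheaf inverse image of $F$ is $U\mapsto F(m(U))$. The map $m$ carries an open cover of $U$ to an open cover of $m(U)$, and it preserves pairwise intersections by (3). So this presheaf is already a sheaf:
$$(m^{-1}F)(U)=F(m(U)).$$
It follows that the exact functor $m^{-1}$ preserves flasque sheaves. Applying it to a flasque resolution of $F$ proves part 2.

**Part 3.** Clearly $\underline{\mathbb R}\subset\mathcal R$. Let $f\in\mathcal R(U)$, and write $f=g\circ m$ using part 1. Let $\xi=[P,w]\in U$. By the definition of $\mathcal R$, there is a neighbourhood $\Omega$ of $P$ such that $[P',w]\in U$ and $f([P',w])=f(\xi)$ for all $P'\in\Omega$.

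Apply Proposition 2.2 with $\sigma=1$ and $w'=w$. It shows that every point of $C$ has the form $|P'|^w$ with $P'\in\Omega$. Hence $g$ is constant on the image of $C$ in $B$, which is a neighbourhood of $m(\xi)$. So $f$ is locally constant. ∎

## 4. The space $B$

In this section and the next, **$S$ has an ample invertible sheaf**.

**Lemma 4.1.** *The topology of $A$ is induced by a $G$-invariant metric, and $B$ is metrizable.*

*Proof.* Choose sections $s_1,\dots,s_l$ of a power of the ample sheaf whose nonvanishing loci are nonempty, affine and cover $S$. Let $\operatorname{Spec}R_i$ be the corresponding charts, and let $A_i$ be the part of $A$ over the $i$-th chart. On $A_j$ put
$$\rho_i(a)=\frac{a(s_i/s_j)}{\sum_k a(s_k/s_j)} .$$
By multiplicativity this does not depend on $j$. It defines a continuous $G$-invariant function on $A$ that is positive exactly on $A_i$.

For $r\in R_i$ define $\varphi_{i,r}(a)=\rho_i(a)/(1+a(r))$ on $A_i$, and $\varphi_{i,r}=0$ elsewhere. This function is continuous, since $0\le\varphi_{i,r}\le\rho_i$. We have $A_i=\{\varphi_{i,0}>0\}$, and on this set $a(r)=\varphi_{i,0}(a)/\varphi_{i,r}(a)-1$. Thus the countably many $\varphi_{i,r}$ separate points and induce the topology of $A$.

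The group $G$ permutes the indices $(i,r)$ with finite orbits. Choose summable weights $c_{i,r}>0$ that are constant on orbits. Then
$$\operatorname{dist}(a,b)=\sum_{i,r}c_{i,r}\,|\varphi_{i,r}(a)-\varphi_{i,r}(b)|$$
is the required metric. Since $G$ is compact, $\min_\sigma\operatorname{dist}(a^\sigma,b)$ metrizes $B$ [D, Prop. 7.7]. ∎

Let $V=\operatorname{Hom}(K^\times,\mathbb R)$, with the topology of pointwise convergence and the action $v^\sigma(r)=v(\sigma r)$. The map
$$\iota:V\to A,\qquad \iota(v)=(\eta,\exp v),$$
is continuous and equivariant. Write $\bar\iota:V\to B$ for its composite with the projection.

A *box* is a set of the form
$$C=\{a\in A\text{ over }\operatorname{Spec}R:\ a(r)\in I_r\text{ for all }r\in T\},$$
where $\operatorname{Spec}R$ is a chart, $T\subset R\setminus\{0\}$ is finite, and the $I_r\subset\mathbb R$ are open intervals. Boxes form a basis of $A$. The set $\iota^{-1}(C)$ is defined by requiring each $v(r)$, for $r\in T$, to lie in an interval. In particular it is convex.

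The next lemma is the analogue for $A$ of the density theorem [D, Thm. 9.2]. Linear algebra replaces the alterations used there.

**Lemma 4.2.** *The set $\iota(V)$ is dense in $A$.*

*Proof.* Let $a=(x,\lambda)$ lie in a box $C$ as above. Let $\mathcal O$ be the local ring of $\bar S$ at $x$, with maximal ideal $\mathfrak m$. Since $\mathbb R$ is divisible, $\log a:\mathcal O^\times\to\mathbb R$ extends to some $v_0\in V$.

A nonempty product of elements of $T\cap\mathfrak m$ is never a unit. So the images of these elements in $(K^\times/\mathcal O^\times)\otimes\mathbb Q$ satisfy no nontrivial linear relation with nonnegative coefficients. By Gordan's theorem of the alternative, some linear form is positive on all of them. This gives a $v_1\in V$ that vanishes on $\mathcal O^\times$ and is positive on $T\cap\mathfrak m$.

As $t\to\infty$, we have $\iota(v_0-tv_1)(r)\to a(r)$ for each $r\in T$. Hence $\iota(v_0-tv_1)\in C$ for large $t$. ∎

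The space $K^\times\otimes\mathbb Q$ is an increasing union of finite-dimensional representations of finite quotients of $G$. By Maschke's theorem it is a direct sum $\bigoplus_{i\ge1}E_i$ of such representations. Thus $V=\prod_i\operatorname{Hom}(E_i,\mathbb R)$.

Let $V_n\subset V$ be the sum of the first $n$ factors, and let $p_n:V\to V_n$ be the projection. It is continuous and equivariant. For each $r\in K^\times$ and all large $n$, we have $(p_nv)(r)=v(r)$ for every $v\in V$.

We now push $A$ into the generic fibre, by an equivariant form of the standard partition-of-unity argument of Dugundji.

**Proposition 4.3.** *There is a continuous equivariant map $h:A\times(0,1]\to V$ with $h(A\times[1/n,1])\subset V_n$ for all $n$, such that $\iota\circ h$ extends continuously to $A\times[0,1]$ by $(a,0)\mapsto a$.*

*Proof.* By Lemma 4.2, the open balls of radius $1/n$ about the points $\iota(v)$ cover $A$. Choose a locally finite partition of unity $(\psi_{n,v})_{v\in V}$ subordinate to this cover. Put
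$$f_n(a)=\sum_v\psi_{n,v}(a)\,v,\qquad g_n(a)(r)=\int_G f_n(a^\sigma)(\sigma^{-1}r)\,d\sigma,\qquad h_n=p_n\circ g_n,$$
where $d\sigma$ is the Haar probability measure. The integrand is jointly continuous in $(a,\sigma)$, so $g_n:A\to V$ is continuous. It is equivariant by the invariance of $d\sigma$. Set $h(a,1/n)=h_n(a)$, and interpolate linearly in $t$ on each interval $[1/(n+1),1/n]$.

It remains to check continuity at $(a,0)$. Let $C\ni a$ be a box, with finite set $T$. Choose $n_0$ so large that $C$ contains the ball of radius $2/n_0$ about $a$, and that $(p_nv)(r)=v(r)$ for all $v\in V$, $r\in T$ and $n\ge n_0$.

Let $\operatorname{dist}(a',a)<1/n_0$ and $n\ge n_0$. For every $\sigma$, the vector $f_n(a'^\sigma)^{\sigma^{-1}}$ is a convex combination of vectors $v$ with $\operatorname{dist}(\iota(v),a')<1/n$. It therefore lies in $\iota^{-1}(C)$. The interval conditions defining $\iota^{-1}(C)$ are preserved by averaging over $G$, by $p_n$, and by linear interpolation. Hence $\iota(h(a',t))\in C$ for $0<t\le1/n_0$. Also $a'\in C$, so the extension is continuous. ∎

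Passing to the quotient by $G$ gives a homotopy
$$\bar h:B\times[0,1]\to B,\qquad\bar h(b,0)=b .$$
Its restriction to $B\times(0,1]$ factors continuously through $V/G$.

We will use the following observation twice.

**Lemma 4.4.** *Let $Z$ be metrizable and $D\subset Z\times(0,1]$. Suppose that $Z$ is covered by open sets $Z_i$ with $Z_i\times(0,t_i]\subset D$ for some $t_i\in(0,1]$. Then there is a continuous $\tau:Z\to(0,1]$ such that $(z,t)\in D$ whenever $0<t\le\tau(z)$.*

*Proof.* Take $\tau=\sum_i t_i\psi_i$ for a locally finite partition of unity $(\psi_i)$ subordinate to $(Z_i)$. ∎

**Corollary 4.5.** *The space $B$ is contractible and has a basis of contractible open sets.*

*Proof.* The identity of $B$ is homotopic to $\bar h(\cdot,1)$. This map factors through $V/G$, which is contractible by scaling. So $B$ is contractible.

Let $a\in A$. It has a neighbourhood basis of boxes
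$$C=\{b\text{ over }\operatorname{Spec}R:\ |b(r)-a(r)|<\varepsilon\text{ for }r\in T\},$$
where $T$ is $G$-stable and $2\varepsilon$ is smaller than every nonzero difference $|a(r)-a(r')|$ with $r,r'\in T$. It suffices to show that the image $W$ of such a $C$ in $B$ is contractible.

Let $G'$ be the open subgroup of those $\sigma$ with $a(\sigma r)=a(r)$ for all $r\in T$. Then $C^\sigma=C$ for $\sigma\in G'$, and $C^\sigma\cap C=\emptyset$ otherwise. Hence the preimage of $W$ in $V/G$ is $\iota^{-1}(C)/G'$.

The set $\iota^{-1}(C)$ is convex, and it is nonempty by Lemma 4.2. Averaging one of its points over $G'$ gives a $G'$-fixed point in it. The linear contraction to that point shows that $\iota^{-1}(C)/G'$ is contractible.

By Lemma 4.4 there is a continuous $\tau:W\to(0,1]$ with $\bar h(b,t)\in W$ for $t\le\tau(b)$. Then $(b,t)\mapsto\bar h(b,t\tau(b))$ is a homotopy in $W$ from the identity to a map that factors through $\iota^{-1}(C)/G'$. So $W$ is contractible. ∎

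## 5. Lifting the homotopy

Fix an injective character $\theta:K^\times\to\mathbb T$. Define a continuous map
$$\Sigma:V\times\mathbb R_{>0}\to X_0,\qquad\Sigma(v,u)=[(\eta,\theta\exp(v/u)),u].$$
It satisfies $m(\Sigma(v,u))=\bar\iota(v)$. Proposition 2.3, applied with $y=\eta$, gives the following.

> $(*)$ For every open $U\subset X_0$ and every $\xi\in U$ there are an open set $W\ni m(\xi)$ and a number $u_0$ such that $\Sigma(v,u)\in U$ whenever $\bar\iota(v)\in W$ and $u\ge u_0$.

The map $\Sigma$ need not be $G$-invariant in $v$, so it does not directly lift $\bar h$. We choose representatives of $G$-orbits piece by piece and let $u$ tend to infinity at the frontier of each piece. Property $(*)$ then makes the resulting map continuous.

**Lemma 5.1.** *Let a finite group $H$ act linearly on a finite-dimensional real vector space $E$. Then $E/H$ has a finite partition into locally closed sets, over each of which $E\to E/H$ has a continuous section.*

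*Proof.* Choose a finite $H$-stable set $\{\ell_1,\dots,\ell_k\}$ of linear forms spanning $E^*$. Partition $E$ into cells according to the signs ($+$, $-$ or $0$) of all differences $\ell_i-\ell_j$. The cells are relatively open convex cones, and $H$ permutes them. The closure of a cell is the union of that cell and some cells of smaller dimension.

Suppose that $v$ and $v^\sigma$ lie in the same cell. The lists $(\ell_i(v))_i$ and $(\ell_i(v^\sigma))_i$ are rearrangements of each other and are ordered in the same way. Hence they are equal, and $v=v^\sigma$. So each cell $c$ maps injectively to $E/H$.

The set $cH$ is a finite union of cells of equal dimension. It is therefore locally closed, and $c$ is open in it. Thus $cH/H$ is locally closed in $E/H$, and $c\to cH/H$ is a continuous open bijection. The sets $cH/H$ form the required partition. ∎

**Proposition 5.2.** *There is a continuous map $\tilde h:B\times(0,1]\to X_0$ with $m\circ\tilde h=\bar h$ and with the following property.*

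> $(**)$ *For every open $U\subset X_0$ and every $b\in m(U)$ there are an open set $W'\ni b$ and a $t_0>0$ such that $\tilde h(W'\times(0,t_0])\subset U$.*

*Proof.* Put $Z=B\times(0,1]$ and fix a metric on it. On the slab $B\times(1/(n+1),1/n]$, the map $h$ induces a continuous map to $V_{n+1}/G$. The group $G$ acts on $V_{n+1}$ through a finite quotient, so Lemma 5.1 applies.

Pull back the partitions of that lemma, slab by slab. We obtain a locally finite partition of $Z$ into locally closed sets $Z_\alpha$, together with continuous maps $v_\alpha:Z_\alpha\to V$ such that $\bar\iota\circ v_\alpha=\bar h|_{Z_\alpha}$.

The frontier $\partial_\alpha=\overline{Z_\alpha}\setminus Z_\alpha$ is closed in $Z$. For $z=(b,t)\in Z_\alpha$ put
$$u(z)=\frac1t+\frac1{\operatorname{dist}(z,\partial_\alpha)},\qquad\tilde h(z)=\Sigma\big(v_\alpha(z),u(z)\big),$$
where the second summand is $0$ if $\partial_\alpha$ is empty. Then $m\circ\tilde h=\bar h$, and $\tilde h$ is continuous on each $Z_\alpha$.

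Since $Z$ is metrizable, we may test continuity on a sequence $z_n\to z$. By local finiteness we may assume that all $z_n$ lie in one $Z_\alpha$. If $z\in Z_\alpha$, there is nothing to prove. Otherwise $z\in\partial_\alpha$, so $u(z_n)\to\infty$. Moreover
$$\bar\iota(v_\alpha(z_n))=\bar h(z_n)\to\bar h(z)=m(\tilde h(z)).$$
By $(*)$, applied with $\xi=\tilde h(z)$, we get $\tilde h(z_n)\to\tilde h(z)$. So $\tilde h$ is continuous.

For $(**)$, write $b=m(\xi)$ with $\xi\in U$, and take $W$ and $u_0$ from $(*)$. Choose $W'\ni b$ and $t_0\le\min(1,1/u_0)$ with $\bar h(W'\times[0,t_0])\subset W$. On $W'\times(0,t_0]$ we have $u\ge1/t\ge u_0$, so $(*)$ applies. ∎

**Proof of Theorem B, part 4.** The space $B$ is metrizable by Lemma 4.1. By part 1 it is the maximal Hausdorff quotient of $X_0$.

Define $\Phi:X_0\times[0,1]\to X_0$ by
$$\Phi(\xi,0)=\xi,\qquad\Phi(\xi,t)=\tilde h(m(\xi),t)\quad(t>0).$$
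This map is continuous where $t>0$. To check continuity at $(\xi,0)$, let $U\ni\xi$ be open, and take $W'$ and $t_0$ from $(**)$ for $b=m(\xi)$. Then $\Phi$ maps the neighbourhood $(U\cap m^{-1}W')\times[0,t_0)$ of $(\xi,0)$ into $U$. So $\Phi$ is continuous.

Now let $U\subset X_0$ be any open set. By $(**)$ and Lemma 4.4, there is a continuous $\tau:m(U)\to(0,1]$ such that $\tilde h(b,t)\in U$ for $0<t\le\tau(b)$. Define
$$j:m(U)\to U,\qquad j(b)=\tilde h(b,\tau(b)).$$
Then $(\xi,t)\mapsto\Phi(\xi,t\,\tau(m(\xi)))$ is a homotopy in $U$ from the identity to $j\circ m$. Likewise $(b,t)\mapsto\bar h(b,t\,\tau(b))$ is a homotopy in $m(U)$ from the identity to $m\circ j$. Thus $m:U\to m(U)$ is a homotopy equivalence. ∎

## 6. Proof of Theorem A

**Suppose first that $S$ has an ample invertible sheaf.** By Theorem B(4) and Corollary 4.5, the space $X_0$ is contractible. This proves part 2.

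Let $\xi\in U$ with $U$ open. Choose a contractible open set $W$ with $m(\xi)\in W\subset m(U)$. The open neighbourhood $U\cap m^{-1}W$ of $\xi$ has image $W$, so it is contractible by Theorem B(4). Thus $X_0$ has a basis of contractible open sets.

By Theorem B(2) we have $H^i(X_0,\underline\Lambda)=H^i(B,\underline\Lambda)$. On metrizable spaces, sheaf cohomology with constant coefficients agrees with Čech cohomology and is homotopy invariant. Since $B$ is contractible, this group is $\Lambda$ for $i=0$ and zero for $i>0$.

**Now let $S$ be arbitrary.** Let $\pi:X_0\to S$ be the projection. For a nonempty affine open $S'\subset S$, the set $\pi^{-1}(S')$ is open, and it is the space attached to $S'$. By the first case it is contractible, has a basis of contractible open sets, and has the cohomology of a point. In particular $X_0$ has a basis of contractible open sets.

We use McCord's theorem [Mc, Thm. 6]: a continuous map is a weak homotopy equivalence if its restriction over each member of a basis of the target is one. The spaces $S$ and $S'$ have generic points, so they are contractible in the Zariski topology. Hence each $\pi^{-1}(S')\to S'$ is a weak homotopy equivalence, and so is $\pi$. Thus $X_0$ is path connected and all its homotopy groups vanish. This proves part 1.

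The affine case also gives $\pi_*\underline\Lambda=\underline\Lambda$ and $R^i\pi_*\underline\Lambda=0$ for $i>0$. Constant sheaves on the irreducible space $S$ are flasque. The Leray spectral sequence therefore gives $H^0(X_0,\underline\Lambda)=\Lambda$ and $H^i(X_0,\underline\Lambda)=0$ for $i>0$. Finally, $H^i_{\mathcal F}(X_0)=H^i(X_0,\underline{\mathbb R})$ by Theorem B(3). This proves part 3. ∎

## 7. Proof of Theorem C

**Part 1.** Clearly $M_{\rm per}\subset M_{\rm un}$. The set $M_{\rm un}$ is closed, because over a chart it is defined by the conditions $|P(r)|\in\{0,1\}$.

Let $P=(x,\chi)\in M_{\rm un}$, and let $\Omega$ be a neighbourhood of $P$. Apply Proposition 2.2 with $M_{\mathcal E}=M$ and $w=1$. The resulting neighbourhood $C$ of $|P|=(x,1)$ contains a box around $(x,1)$, given by a chart $\operatorname{Spec}R$ and a finite set $T$.

Let $\mathfrak p\subset R$ be the prime ideal of $x$, and let $f$ be the product of the elements of $T\setminus\mathfrak p$. If $y\in\operatorname{Spec}(R/\mathfrak p)$ and $f(y)\ne0$, then $(y,1)$ and $(x,1)$ agree on $T$. Hence $(y,1)\in C$.

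The domain $R/\mathfrak p$ is integral over the finitely generated domain $R'=(R\cap K_0)/(\mathfrak p\cap K_0)$. An integral equation of least degree for the image of $f$ shows that this image divides a nonzero element $f'\in R'$. Since $R'$ is a Jacobson ring, it has a maximal ideal not containing $f'$, and the residue field there is finite. Let $y\in\operatorname{Spec}(R/\mathfrak p)$ lie over this maximal ideal. Then $f(y)\ne0$ and $\kappa(y)\cong\overline{\mathbb F}_p$ for some prime $p$.

Proposition 2.2 now gives a point $(y,\vartheta^\nu)\in\Omega$ with $\vartheta$ injective and $\nu\ge1$. Its character has finite kernel, so it lies in $M_{\rm per}$. Thus $\overline{M_{\rm per}}=M_{\rm un}$.

The Frobenius colimit of $M$ is covered by open Frobenius translates of $M$. Both $M_{\rm per}$ and $M_{\rm un}$ are stable under Frobenius maps and their preimages, so the assertion passes to the colimit. Both sets are $G$-stable, so it also passes to the quotient by $G$.

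**Part 2.** Let $y\in\bar S$ lie over $z$. The group $\kappa(y)^\times$ is torsion, so $(y,1)$ is the only point of $A$ over $y$. Since $G$ permutes the points over $z$ transitively, $m(\Gamma_z)$ is the single point $(y,1)G$.

Let $\xi,\xi'\in\Gamma_z$, and write $\xi'=[(y,\chi),u']$. By admissibility $\ker\chi$ is finite, say of order $\nu$. Then $\chi=\vartheta^\nu$ for an injective character $\vartheta$, which is necessarily unitary. By (1) we have $\xi'=[(y,\vartheta),u]$ with $u=\nu u'$.

The point $\xi'$ is periodic with period $\log|\kappa(z)|$. Therefore
$$\xi'=[(y,\vartheta),\,u\,|\kappa(z)|^n]\qquad\text{for all }n\ge0 .$$
Apply Proposition 2.3 with $\lambda=1$ and let $n\to\infty$. It follows that $\xi'$ lies in every neighbourhood of $\xi$. So $\Gamma_z$ is indiscrete. ∎
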